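\documentclass[10pt]{article}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[small]{titlesec}
\usepackage[small,it]{caption}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Forb}{\operatorname{Forb}}

\titleformat{\section}{\large\sc}{\thesection.}{1em}{}

\title{\sc The Vertex-Ramsey Property Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ne\v{s}et\v{r}il and R\"odl proved in 1976 that forbidding finitely many $2$-connected induced subgraphs always produces a vertex-Ramsey class of graphs. R\"odl, Sauer, Zhu, and Kierstead later took up the problem of determining which other finite sets of forbidden induced subgraphs do so. We show that no algorithm recognises these sets. This remains true when just one of the forbidden graphs fails to be $2$-connected, and one may fix in advance either that graph or all of the others. The proof places the run of a two-counter machine in the neighbourhood of a vertex.
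\end{abstract}

\section{Vertex-Ramsey Classes and Cut Vertices}
\label{sec-intro}

All graphs here are finite and simple. For a set $\F$ of graphs, $\Forb(\F)$ denotes the class of graphs with no induced subgraph isomorphic to a member of $\F$. A graph $R$ is an \emph{$r$-host} for a graph $G$ if every colouring of the vertices of $R$ with $r$ colours leaves some induced copy of $G$ monochromatic. A class $\C$ is \emph{vertex-Ramsey} if every member of $\C$ has an $r$-host in $\C$, for every $r$. Such classes are also called \emph{indivisible}.

For example, the class of all graphs is vertex-Ramsey, because the $r$th lexicographic power of $G$ is an $r$-host for $G$. The class of bipartite graphs is not, because it contains no $2$-host for $K_2$. Folkman~\cite{folkman} proved that $\Forb(\{K_k\})$ is vertex-Ramsey for every $k$, and further examples of both kinds are given by Guingona et al.~\cite{guingona}.

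The standard source of hosts is the following theorem. The \emph{incidence graph} of a hypergraph is the bipartite graph that joins each hyperedge to the vertices it contains.

\begin{theorem}[Erd\H{o}s and Hajnal~\cite{erdos-hajnal}]
\label{thm-EH}
For all integers $t,r,g\ge 2$ there is a finite $t$-uniform hypergraph whose incidence graph has no cycle of length at most $2g$, and in which every colouring of the vertices with $r$ colours leaves some hyperedge monochromatic.
\end{theorem}

Given a graph $G$ on $t\ge 2$ vertices, take such a hypergraph and place a copy $G_A$ of $G$ on each hyperedge $A$. We call the union of these copies an \emph{$(r,g)$-assembly} of $G$. Two hyperedges share at most one vertex, so each $G_A$ is induced and the assembly is an $r$-host for $G$. We recall how this gives the classical sufficient condition, as we build on the argument later.

\begin{proposition}[Ne\v{s}et\v{r}il and R\"odl~\cite{nesetril-rodl}]
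\label{prop-NR}
If $\F$ is a finite set of $2$-connected graphs, then $\Forb(\F)$ is vertex-Ramsey.
\end{proposition}
\begin{proof}
In an $(r,g)$-assembly, every cycle of length at most $g$ lies within one hyperedge. Otherwise two consecutive edges of the cycle, meeting at $v$ say, lie in different hyperedges. The rest of the cycle connects these hyperedges in the incidence graph while avoiding $v$, which gives a cycle of length at most $2g$ there.

Any two edges of a $2$-connected graph lie on a common cycle, so every $2$-connected subgraph on at most $g$ vertices also lies within one hyperedge. Hence, once $g$ is at least the order of every member of $\F$, an $(r,g)$-assembly of a graph in $\Forb(\F)$ is again in $\Forb(\F)$. Graphs on fewer than two vertices are their own hosts.
\end{proof}

Cut vertices make matters much harder, even when a single graph $H$ is forbidden. R\"odl and Sauer~\cite{rodl-sauer} showed that $\Forb(\{H\})$ is not vertex-Ramsey if $H$ has a cut vertex adjacent to all other vertices, unless $H$ is the path $P_3$. R\"odl, Sauer, and Zhu~\cite{rsz} dealt with many further graphs $H$, and Sauer~\cite{sauer} with many pairs of forbidden graphs. The conjecture of Gy\'arf\'as~\cite{gyarfas} and Sumner~\cite{sumner} implies that forbidding a tree and a clique, each on at least three vertices, never gives a vertex-Ramsey class; this consequence was studied by Kierstead~\cite{kierstead}. These papers address cases of one general problem.

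\begin{problem}
\label{prob-main}
Determine the finite sets $\F$ of graphs for which $\Forb(\F)$ is vertex-Ramsey.
\end{problem}

We show that Problem~\ref{prob-main} has no effective solution, and that a single cut vertex is enough to cause this.

\begin{theorem}
\label{thm-main}
\leavevmode
\begin{enumerate}
\item[(a)] There is a connected graph $H$, with $36$ vertices and exactly one cut vertex, such that no algorithm decides, given a finite set $\F$ of $2$-connected graphs, whether $\Forb(\F\cup\{H\})$ is vertex-Ramsey.
\item[(b)] There is a finite set $\F$ of $2$-connected graphs such that no algorithm decides, given a connected graph $H$ with exactly one cut vertex, whether $\Forb(\F\cup\{H\})$ is vertex-Ramsey.
\end{enumerate}
In both parts one may require that $K_5\in\F$.
\end{theorem}

By (b), the problem stays undecidable when the number of forbidden graphs is bounded by a suitable constant. Our classes are vertex-Ramsey precisely when a machine fails to halt, so the sets sought in Problem~\ref{prob-main} cannot even be recursively enumerated. Thus no effective list of sufficient conditions like Proposition~\ref{prop-NR} accounts for all of them. The situation is quite different when subgraphs that need not be induced are forbidden: there, Diskin, Hoshen, Krivelevich, and Zhukovskii~\cite{dhkz} showed that a $2$-connectivity condition of Ne\v{s}et\v{r}il and R\"odl for the existence of hosts is also necessary once there are enough colours.

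The closest earlier undecidability theorem we know of is due to Braunfeld~\cite{braunfeld}, who proved that no algorithm decides whether $\Forb(\F)$ has the joint embedding property. It does not apply to our classes, which are closed under disjoint union. We do, however, use his idea of choosing forbidden subgraphs that force edges between two pieces of a graph, so that the pieces can coexist only if a computation goes on forever. We apply it inside the neighbourhood of a vertex, where copies of $G$ in a host meet. The difficulty is that edges are then forced around every vertex of the host at once, for an arbitrary member $G$ of the class, and these edges must not create further pieces.

By its definition, the vertex-Ramsey property of $\Forb(\F)$ is a $\Pi^0_2$ condition on $\F$. Our reduction shows only that it is $\Pi^0_1$-hard. Is it $\Pi^0_2$-complete?

\section{Edge Labels and Links}
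\label{sec-links}

We begin by reading labels off an unlabelled graph. Fix an integer $m\ge 4$, and call the integers $4,5,\dots,m$ \emph{labels}. An edge $ax$ \emph{has label $i$} if the common neighbourhood of $a$ and $x$ contains an induced cycle of length $i$. The vertex set of such a cycle is a \emph{witness} for $ax$. An edge may have no label, or several. Labels and witnesses found in an induced subgraph remain labels and witnesses in the whole graph.

The \emph{link} $L(a)$ of a vertex $a$ is the subgraph induced by those neighbours $x$ of $a$ for which $ax$ has a label. In $L(a)$, the vertex $x$ is given the labels and the witnesses of the edge $ax$.

To realise a prescribed link, let $D$ be a graph in which each vertex carries one label. For each vertex $x$ of $D$, add a new cycle $W_x$ whose length is the label of $x$, and join $x$ to every vertex of $W_x$. Then add one more vertex, the \emph{apex}, adjacent to all the others. We denote the resulting unlabelled graph by $\widehat{D}$.

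\begin{proposition}
\label{prop-cone}
Suppose that $D$ is triangle-free, and let $a$ be the apex of $\widehat{D}$. Then $L(a)=D$ as labelled graphs, and $W_x$ is the only witness for $ax$. Every other link of $\widehat{D}$ has at most one vertex, and $\widehat{D}$ contains no $K_5$.
\end{proposition}
\begin{proof}
Let $x$ be a vertex of $D$. The common neighbourhood of $a$ and $x$ induces the disjoint union of $W_x$ and an independent set, namely the set of neighbours of $x$ in $D$. The ends of an edge of $D$ have only $a$ as a common neighbour, and the ends of an edge of $W_x$ have only $a$ and $x$. For $u\in W_x$, the common neighbourhood of $u$ and $a$ induces $P_3$, as does that of $u$ and $x$.

This accounts for every edge. The only cycles in these common neighbourhoods are the $W_x$, which gives the claims about links. None of these cycles is a triangle, so there is no $K_5$.
\end{proof}

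Next we show that certain edges can be added to an assembly without changing any label. Let $P$ and $Q$ be disjoint sets of labels. Call a vertex of a link a \emph{$P$-vertex} if it has a label in $P$, and define \emph{$Q$-vertices} likewise. Let $G$ be a graph on at least two vertices such that
\begin{itemize}
\item[($*$)] no edge has two labels, and in every link both the $P$-vertices and the $Q$-vertices form independent sets.
\end{itemize}
Take an $(r,6)$-assembly of $G$ and call its edges \emph{old}. For a vertex $a$ of a hyperedge $A$, write $L_A(a)$ for the link of $a$ in $G_A$. A \emph{shortcut with centre $a$} is a pair $zx$, where $z$ is a $P$-vertex of $L_A(a)$ and $x$ is a $Q$-vertex of $L_B(a)$, for two different hyperedges $A$ and $B$ containing $a$. See the left of Figure~\ref{fig}.

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=0.9, baseline=(current bounding box.center)]
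\draw[gray] (-1.5,0) ellipse (1.5 and 0.9);
\draw[gray] (1.5,0) ellipse (1.5 and 0.9);
\draw (-1.5,0.4)--(0,0)--(1.5,0.4);
\draw[dashed] (-1.5,0.4) to[out=45,in=135] (1.5,0.4);
\foreach \p in {(0,0),(-1.5,0.4),(1.5,0.4)} \fill \p circle (2pt);
\node[left] at (-1.5,0.4) {$z$};
\node[right] at (1.5,0.4) {$x$};
\node at (0.3,-0.15) {$a$};
\node at (-2,-0.4) {$A$};
\node at (2,-0.4) {$B$};
\end{tikzpicture}
\qquad\quad
\begin{tikzpicture}[scale=0.9, baseline=(current bounding box.center)]
\draw (0,0)--(2,0)--(3,0.8)--(4,0);
\foreach \p in {(0,0),(1,0),(2,0),(3,0.8),(4,0),(1,0.8)} \fill \p circle (2pt);
\node[below] at (0,0) {$u_0$};
\node[below] at (1,0) {$u_1$};
\node[below] at (2,0) {$u_2$};
\node[below] at (4,0) {$v_0$};
\node[above] at (3,0.8) {$s_0$};
\node[above] at (1,0.8) {$z$};
\end{tikzpicture}
\end{center}
\caption{On the left, a shortcut with centre $a$. On the right, the graph $S_2$ of Section~\ref{sec-machines}, which is the link of the cut vertex of $H_2$.}
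\label{fig}
\end{figure}

\begin{proposition}
\label{prop-shortcuts}
Let $R$ be obtained from this assembly by adding any set of shortcuts as edges.
\begin{enumerate}
\item[(a)] Each $G_A$ is an induced subgraph of $R$. If $A$ and $B$ are different hyperedges containing $a$, then every edge of $R$ between $A\setminus\{a\}$ and $B\setminus\{a\}$ is a shortcut with centre $a$.
\item[(b)] Every clique of $R$ on at least four vertices lies within one hyperedge.
\item[(c)] Every labelled edge of $R$ lies in some $G_A$, and it has the same labels and witnesses in $R$ as in $G_A$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $I$ be the incidence graph, which has no cycle of length at most $12$. The ends of an old edge are joined in $I$ by a path of length $2$. The ends of a shortcut are joined by a path of length $4$ whose middle vertex is the centre. Two vertices are joined in $I$ by at most one path of length at most $4$, and (a) follows.

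For (b), let $zx$ be an added shortcut, with path $z,A,a,B,x$, where $z$ is the $P$-vertex. We claim that $a$ is the only common neighbour of $z$ and $x$ in $R$. Let $w$ be a common neighbour. The paths in $I$ belonging to the edges $zx$, $wz$, and $wx$ have at most $12$ edges in total, so their union is a tree. Suppose that in this tree the point of the path $z,A,a,B,x$ nearest to $w$ is at distance $p$ from $z$ and at distance $d$ from $w$. Both $d+p$ and $d+4-p$ belong to $\{2,4\}$, which leaves four possibilities.
\begin{itemize}
\item If $(p,d)=(2,0)$, then $w=a$.
\item If $(p,d)=(1,1)$, then $wz$ is an edge of $G_A$ and $wx$ is a shortcut with centre $a$. As $x$ is not a $P$-vertex of $L_B(a)$, the vertex $w$ is a $P$-vertex of $L_A(a)$. It is adjacent to $z$, contrary to ($*$).
\item If $(p,d)=(3,1)$, then in the same way $w$ and $x$ are adjacent $Q$-vertices of $L_B(a)$, contrary to ($*$).
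\item If $(p,d)=(2,2)$, then $w$ lies in a third hyperedge $C$ containing $a$, and both $wz$ and $wx$ are shortcuts with centre $a$. Thus $w$ is both a $Q$-vertex and a $P$-vertex of $L_C(a)$, again contrary to ($*$).
\end{itemize}
This proves the claim, so no shortcut lies in a $K_4$. A clique on at least four vertices therefore consists of old edges. By the proof of Proposition~\ref{prop-NR}, each of its triangles lies within one hyperedge. Considering the triangles on one fixed edge, we see that the whole clique does too.

Finally, let $X$ be a witness for an edge $ax$ of $R$. Any two consecutive vertices of $X$ form a $K_4$ with $a$ and $x$. By (b), there is a hyperedge $A$ containing $a$ and $x$, and since it is unique it contains all of $X$. Now (c) follows from (a).
\end{proof}

\section{Counter Machines in Links}
\label{sec-machines}

A \emph{two-counter machine} $M$ has a finite set of states, among them an initial state $q_0$ and a different halting state $q_\infty$. Every state other than $q_\infty$ has one instruction, which names a counter $k\in\{1,2\}$ and takes one of two forms.
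\begin{itemize}
\item An \emph{increment} adds one to counter $k$ and passes to a specified state.
\item A \emph{test} passes to a specified state, its \emph{zero branch}, if counter $k$ is zero. Otherwise it subtracts one from counter $k$ and passes to a specified state, its \emph{positive branch}.
\end{itemize}
A \emph{configuration} is a triple $(q,n_1,n_2)$ consisting of a state and two nonnegative integers. Unless $q=q_\infty$, the instruction of $q$ determines its \emph{successor}. The \emph{run of $M$ on $n$} is the sequence of configurations obtained from $(q_0,n,0)$ by taking successors, and $M$ \emph{halts on $n$} if this run reaches the state $q_\infty$.

\begin{theorem}[Minsky~{\cite[Chapter 14]{minsky}}]
\label{thm-minsky}
No algorithm decides whether a given two-counter machine halts on $0$. Moreover, there is a two-counter machine $M$ such that no algorithm decides, given $n$, whether $M$ halts on $n$.
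\end{theorem}

Fix a machine $M$. We use three sorts of labels, and name the vertices of a link after them. A vertex with label $4$ is a \emph{probe}. For $k\in\{1,2\}$ put
\[
\lambda_k(0)=4k+1
\qquad\text{and}\qquad
\lambda_k(j)=4k+2+(j\bmod 3)\quad\text{for $j\ge 1$}.
\]
A vertex with a label of the form $\lambda_k(j)$ is a \emph{counter vertex of kind $k$}. This uses the labels $5,\dots,12$. Lastly, we identify the states of $M$ with the labels $13,\dots,m$, taking $q_0=13$, and call a vertex with one of these labels a \emph{state vertex}. This fixes the value of $m$.

In a link, $u$ is a \emph{predecessor} of $v$ if the two are adjacent and, for some $k$ and some $j\ge 0$, the vertex $u$ has label $\lambda_k(j)$ and $v$ has label $\lambda_k(j+1)$. The residues modulo $3$ give paths a direction: on a path $u_0u_1\cdots u_\ell$ in which $u_j$ has the single label $\lambda_k(j)$, the vertex $u_0$ has no predecessor, and the only predecessor of any other $u_j$ is $u_{j-1}$.

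Let $x$ and $y$ be state vertices of a link, with labels $q\ne q_\infty$ and $q'$, and let $k$ be the counter named by the instruction of $q$. We call $(x,y)$ a \emph{move} if, in the link, $x$ and $y$ have a common neighbour of kind $3-k$, and they have neighbours $u$ and $v$, respectively, of kind $k$ such that one of the following holds:
\begin{enumerate}
\item[(i)] the instruction is an increment passing to $q'$, and $u$ is a predecessor of $v$;
\item[(ii)] the instruction is a test with zero branch $q'$, and $u=v$ has label $\lambda_k(0)$;
\item[(iii)] the instruction is a test with positive branch $q'$, and $v$ is a predecessor of $u$.
\end{enumerate}
Thus a move involves at most five vertices, and they induce a connected subgraph of the link.

We say that a graph is \emph{admissible} if it contains no $K_5$ and each of its links obeys the following rules.
\begin{enumerate}
\item[(R1)] No vertex has two labels.
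\item[(R2)] If $x$ and $y$ are different vertices with witnesses $X$ and $Y$, then $X\cup\{x\}$ and $Y\cup\{y\}$ are disjoint, and the graph has no edge between these sets except possibly $xy$.
\item[(R3)] No two state vertices are adjacent. No probe is adjacent to a probe, to a counter vertex, or to a vertex with label $q_\infty$.
\item[(R4)] No counter vertex has two predecessors. No state vertex is adjacent to two counter vertices of the same kind.
\item[(R5)] If $(x,y)$ is a move, then every probe adjacent to $x$ is adjacent to $y$.
\end{enumerate}
Rule (R2) implies that a witness of a vertex of $L(a)$ contains no vertex of $L(a)$.

\begin{proposition}
\label{prop-basis}
From $M$ one can compute a finite set $\F_M$ of $2$-connected graphs, containing $K_5$, such that $\Forb(\F_M)$ is the class of admissible graphs.
\end{proposition}
\begin{proof}
Let $\F_M$ consist of the $2$-connected graphs on at most $6m+7$ vertices that are not admissible, one from each isomorphism class. This set is computable and contains $K_5$.

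A violation of a rule asserts the existence of certain vertices and witnesses, with certain equalities, inequalities, edges, and non-edges among them. It never requires a label to be absent. A violation in an induced subgraph is therefore a violation in the whole graph, and so every admissible graph lies in $\Forb(\F_M)$.

Conversely, suppose that a rule fails in the link $L(a)$ of some graph. Let $U$ consist of the vertices of $L(a)$ that take part in the violation, together with the witnesses it uses, one for each label mentioned. At most six link vertices and six witnesses are needed, so $|U|\le 6(m+1)$.

The set $U$ induces a connected graph. Indeed, each witness is joined to its own link vertex. For every rule but (R2) the link vertices concerned induce a connected graph, while for (R2) the two sets in question intersect or have an edge between them. As $a$ is adjacent to all of $U$, the graph induced by $U\cup\{a\}$ is $2$-connected. It still violates the rule, so it is isomorphic to a member of $\F_M$.
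\end{proof}

Admissible graphs may contain many fragments that have nothing to do with a run of $M$, such as cycles of predecessors. To single out the meaningful ones, consider a link of an admissible graph. A counter vertex $u$ of kind $k$ has \emph{value} $j$ if there is a sequence $u_0,\dots,u_j=u$ in the link in which $u_0$ has label $\lambda_k(0)$ and each term is a predecessor of the next. Predecessors are unique by (R4), and $u_0$ has none by (R1), so a vertex has at most one value. A state vertex \emph{represents} the configuration $(q,n_1,n_2)$ if it has label $q$ and, for each $k$, a neighbour of kind $k$ and value $n_k$.

\begin{proposition}
\label{prop-moves}
Let $(x,y)$ be a move in a link of an admissible graph. If $x$ represents a configuration, then $y$ represents its successor.
\end{proposition}
\begin{proof}
Let $x$ represent $(q,n_1,n_2)$, and take $k$, $u$, and $v$ as in the definition of a move. By (R4), the common neighbour of kind $3-k$ has value $n_{3-k}$, and $u$ has value $n_k$. In case (i), $v$ has value $n_k+1$. In case (ii), $n_k=0$ and $v$ has value $0$. In case (iii), $u$ has a predecessor, so $n_k\ge 1$; as that predecessor is unique, $v$ has value $n_k-1$. In each case the label of $y$ is the state prescribed by the instruction.
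\end{proof}

So far nothing obliges a probe to have any neighbours. That is the purpose of the last forbidden graph. For $n\ge 0$, let $S_n$ be the labelled graph consisting of
\begin{itemize}
\item a path $u_0u_1\cdots u_n$, where $u_j$ has label $\lambda_1(j)$,
\item a vertex $v_0$ with label $\lambda_2(0)$,
\item a vertex $s_0$ with label $q_0$, adjacent to $u_n$ and $v_0$, and
\item an isolated probe $z$.
\end{itemize}
The case $n=2$ is drawn on the right of Figure~\ref{fig}. Put $H_n=\widehat{S_n}$. This graph does not depend on $M$. It is connected, and its apex is its only cut vertex. The graph $H_0$ has $1+4+(5+9+13+4)=36$ vertices.

\section{The Undecidability of Problem~\ref{prob-main}}
\label{sec-main}

For a two-counter machine $M$ and an integer $n\ge 0$, define
\[
\C_{M,n}=\Forb(\F_M\cup\{H_n\}).
\]
By Proposition~\ref{prop-basis}, this is the class of admissible graphs with no induced $H_n$. We prove that $\C_{M,n}$ is vertex-Ramsey if and only if $M$ does not halt on $n$. Theorem~\ref{thm-main} then follows from Theorem~\ref{thm-minsky}, by fixing $n=0$ for part (a) and fixing $M$ for part (b).

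\begin{proposition}
\label{prop-halts}
If $M$ halts on $n$, then some member of $\C_{M,n}$ has no $2$-host in $\C_{M,n}$.
\end{proposition}
\begin{proof}
Let $c_0,\dots,c_T$ be the run of $M$ on $n$, and let $\ell$ be the largest value taken by a counter. Form a labelled graph $D$ from two disjoint paths $u_0\cdots u_\ell$ and $v_0\cdots v_\ell$, in which $u_j$ has label $\lambda_1(j)$ and $v_j$ has label $\lambda_2(j)$, by adding vertices $s_0,\dots,s_T$ as follows: if $c_i=(q,n_1,n_2)$, then $s_i$ has label $q$ and its neighbours are $u_{n_1}$ and $v_{n_2}$. Then $D$ is triangle-free, each pair $(s_i,s_{i+1})$ is a move, and $s_T$ has label $q_\infty$.

Let $E$ consist of a single probe, and let $G$ be the disjoint union of $\widehat{D}$ and $\widehat{E}$. By Proposition~\ref{prop-cone}, $G$ contains no $K_5$, none of its edges has two labels, and its only link with more than one vertex is $D$, with the witnesses $W_x$. This link obeys (R2)--(R4) by construction, and it obeys (R5) because it has no probe. No link of $G$ contains both a probe and a state vertex, so $G$ has no induced $H_n$. Hence $G\in\C_{M,n}$.

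Now take any $R\in\C_{M,n}$. Colour a vertex of $R$ red if its link contains a probe, and blue otherwise. In an induced copy of $G$, the apex of $\widehat{E}$ is red. It suffices to show that the apex $a$ of $\widehat{D}$ is blue.

Suppose instead that $L(a)$ contains a probe $z$, with witness $Z$. This link also contains $D$ as an induced subgraph, with its labels, and $z$ is not in $D$ by (R1). By (R2) and (R3), the set $Z\cup\{z\}$ is disjoint from $\widehat{D}-a$, and every edge between the two joins $z$ to some $s_i$. If $z$ were not adjacent to $s_0$, then the vertices $a,z,s_0,u_0,\dots,u_n,v_0$, together with $Z$ and the cycles $W_{s_0},W_{u_0},\dots,W_{u_n},W_{v_0}$, would induce $H_n$. Therefore $z$ is adjacent to $s_0$. Repeated use of (R5) shows that $z$ is adjacent to $s_T$, which contradicts (R3).
\end{proof}

In the other direction we must find a host for every member of the class, whatever fragments its links contain. An assembly is admissible, but it may contain $H_n$ with its cut vertex where two hyperedges meet. We destroy these copies with shortcuts.

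\begin{proposition}
\label{prop-runs}
If $M$ does not halt on $n$, then $\C_{M,n}$ is vertex-Ramsey.
\end{proposition}
\begin{proof}
Let $G\in\C_{M,n}$ have at least two vertices, and let $r\ge 2$. By (R1) and (R3), the graph $G$ satisfies ($*$) with $P=\{4\}$ and $Q$ the set of states. Take an $(r,6)$-assembly of $G$. Call a vertex of $L_B(a)$ \emph{live} if, in that link, it represents a configuration in the run of $M$ on $n$. Since $M$ does not halt on $n$, no live vertex has label $q_\infty$.

Form $R$ from the assembly by joining every probe of $L_A(a)$ to every live vertex of $L_B(a)$, for every vertex $a$ and every ordered pair $(A,B)$ of different hyperedges containing $a$. The added edges are shortcuts. By Proposition~\ref{prop-shortcuts}(a), the graph $R$ is an $r$-host for $G$, and by Proposition~\ref{prop-shortcuts}(b) it contains no $K_5$.

Fix a vertex $a$. By parts (a) and (c) of the same proposition, its link $L(a)$ in $R$ is the disjoint union of the links $L_A(a)$, together with the added shortcuts with centre $a$. Each vertex of $L_A(a)$ keeps the labels and witnesses it has in $G_A$. In particular (R1) holds. Since every added edge of $L(a)$ has a probe as an end,
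\begin{itemize}
\item[($**$)] every connected subgraph of $L(a)$ without a probe lies in a single $L_B(a)$.
\end{itemize}

For (R2), let $x\in L_A(a)$ and $y\in L_B(a)$ be different vertices with witnesses $X$ and $Y$. If $A=B$, the rule holds because it holds in $G_A$. Otherwise $X\cup\{x\}$ and $Y\cup\{y\}$ lie in the disjoint sets $A\setminus\{a\}$ and $B\setminus\{a\}$. An edge between them is a shortcut with centre $a$, so it joins a vertex of $L_A(a)$ to a vertex of $L_B(a)$. By (R2) in $G_A$ and $G_B$, neither $X$ nor $Y$ contains such a vertex. The edge is therefore $xy$.

Rule (R3) holds because each added edge of $L(a)$ joins a probe to a state vertex whose label is not $q_\infty$. Rule (R4) holds because, by ($**$), a violation would lie in a single $L_B(a)$.

For (R5), let $(x,y)$ be a move in $L(a)$, and let $z\in L_A(a)$ be a probe adjacent to $x$. By ($**$), the pair $(x,y)$ is a move in some $L_B(a)$. If $A=B$, then $z$ is adjacent to $y$ because $G_B$ is admissible. If $A\ne B$, then $zx$ is an added edge, so $x$ is live. Proposition~\ref{prop-moves} shows that $y$ is live as well, and so the edge $zy$ was also added. Thus $R$ is admissible.

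Finally, suppose that $R$ contains an induced copy of $H_n$ with apex $a$. Then $S_n$, with its labels, is an induced subgraph of $L(a)$. By ($**$), the graph $S_n-z$ lies in some $L_B(a)$, and there $s_0$ represents $(q_0,n,0)$, so it is live. Let $A$ be the hyperedge with $z\in L_A(a)$. As $z$ is not adjacent to $s_0$, the construction of $R$ forces $A=B$. But then $B$ contains $a$, all of $S_n$, and all of their witnesses, so $G_B$ contains the whole copy of $H_n$. This is impossible because $G\in\C_{M,n}$. Hence $R\in\C_{M,n}$.
\end{proof}

\end{document}
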